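\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gotha}{\mathfrak a}
\newcommand{\gothm}{\mathfrak m}
\newcommand{\gothn}{\mathfrak n}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
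\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{$p$-adic $L$-functions and Crossing Components of the Eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Overview}

Kramer-Miller \cite{KM} showed that the multiplicity with which two components of a Hida family cross can be read off from Taylor expansions of $p$-adic $L$-functions. His theorem uses twists by Dirichlet characters of every conductor. It assumes that $p>3$, that the residual representation is irreducible and $p$-distinguished, that both components are \'etale over the weight space, and that the weight is a limit of classical weights. He raised the problems of extending it to positive slope and to points of characteristic $p$.

In this article we extend the theorem to every point of the cuspidal eigencurve, whatever its slope, weight or residue characteristic, and we show that no tame twists are needed. We do not interpolate congruences, so we need no integral model. Instead we study the distribution attached to a modular symbol near a rational point of $\Z_p$. There it is a difference of two self-similar distributions, and we prove that these cancel only for boundary symbols.

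\subsection{Modular Symbols and Special Values}

Let $p$ be any prime and let $N\geq 1$ be prime to $p$. Following Stevens (see \cite{PS}), we consider modular symbols $\Phi$ for $\Gamma_1(N)\cap\Gamma_0(p)$ with values in distributions on $\Z_p$. The weight is a continuous character $\kappa:\Z_p^\times\to E^\times$, where $E$ is a local field of residue characteristic $p$ or a finite field of characteristic $p$. The $p$-adic $L$-function of $\Phi$ is the distribution
\[ L_\Phi=\Phi([\infty]-[0])|_{\Z_p^\times}. \]
Our first result determines the kernel of $\Phi\mapsto L_\Phi$. It is important for the geometric applications that $\Phi$ need not be an eigensymbol.

\begin{theorem}\label{kernel theorem}
Let $\Phi$ be a modular symbol of finite slope and arbitrary weight. The following are equivalent:
\begin{itemize}
\item $\Phi$ is a boundary symbol.
\item $L_\Phi=0$.
\item $L_\Phi$ vanishes on some disc in $\Z_p^\times$.
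\end{itemize}
\end{theorem}

Now let $x$ be a point of the cuspidal eigencurve of tame level $N$, constructed from modular symbols. We include the points of characteristic $p$ lying over the boundary of the weight space (\cite{AIP}, \cite{JN}). Let $\T_x$ be the completed local ring at $x$. Let $\Rh$ be the completed local ring of the weight space at the weight $\kappa$ of $x$. This is a discrete valuation ring. In characteristic zero we put $k=\kappa'(1)$, so that classical forms of weight $k+2\geq2$ have $k\in\Z_{\geq0}$.

The dual of the module of cuspidal symbols gives a finite $\T_x$-module $H_x$. At a critical Eisenstein point one of the two signs is occupied by boundary symbols, and we keep only the other one (Definition \ref{def Hx}). The two-variable $p$-adic $L$-function assigns an element $L(f)\in H_x$ to each locally analytic function $f:\Z_p^\times\to\Z_p$.

\begin{theorem}\label{spanning theorem}
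The elements $L(f)$ with $f\in\cF$ span $H_x$ over $\Rh$ in each of the following cases:
\begin{enumerate}
\item[(a)] $x$ has characteristic zero, and $\cF$ consists of the characters $z\mapsto z^j$ with $j\geq0$.
\item[(b)] $x$ has characteristic $p$, or has characteristic zero and slope less than $1$, and $\cF$ consists of the characteristic functions of the discs in $\Z_p^\times$.
\item[(c)] $x$ has characteristic zero, $k\notin\Z_{\geq 0}$, and $\cF$ consists of the characteristic functions of the discs $1+p^n\Z_p$ with $n\geq1$.
\end{enumerate}
\end{theorem}

Every point is covered by (a) or (b). The span is taken over the weight ring, and no Hecke operators are used.

The closest earlier results concern classical forms. Rohrlich \cite{Ro} proved nonvanishing for twists of $p$-power conductor, and Luo and Ramakrishnan \cite{LR} showed that such twists determine a newform. Stevens \cite{St} showed that the cohomology class of a weight two symbol is determined by its special values for characters of varying prime conductor, and this is the method of \cite{KM}. Generation of homology by symbols of denominator $p^n$ was studied by Kim and Sun \cite{KS}. It was recently proved by He and Yan \cite[Theorems 1.4 and 1.22]{HY}, using the congruence subgroup property. We also prove an integral spanning statement for Hida families (Theorem \ref{Hida theorem}). That statement could alternatively be deduced from \cite[Theorem 1.4]{HY}, but our proofs are independent of their work.

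\subsection{Crossing components of the eigencurve}

Let $C=\Spec A$ be a nonempty closed subscheme of $\Spec\T_x$. A \emph{period} on $C$ is a surjection $\Omega:H_x\to A$ of $\T_x$-modules. It turns $L(f)$ into a function $L_p(C,f)=\Omega(L(f))$ on $C$. Every component that is regular at $x$ has a period. If one of the sign eigenspaces of $H_x$ is free of rank one, there is a period on all of $\Spec\T_x$.

Let $C_i=\Spec A_i$, with $A_i=\T_x/\gotha_i$, be two distinct components, or two distinct local branches, through $x$. Suppose that each is given a period. Their intersection multiplicity and the order of contact of their $L$-functions are
\begin{align*}
I&=\length_{\Rh}\ \T_x/(\gotha_1+\gotha_2),\\
J&=\length_{\Rh}\ (A_1\otimes_{\Rh}A_2)\big/\big(L_p(C_1,f)\otimes1-1\otimes L_p(C_2,f): f\in\cF\big).
\end{align*}
Our main result compares these two numbers.

\begin{theorem}\label{crossing theorem}
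Let $x$ be any point of the cuspidal eigencurve and let $\cF$ be as in Theorem \ref{spanning theorem}. For every choice of periods we have $J\leq I$. Equality holds if and only if the two periods are the restrictions of a period on $C_1\cup C_2$.

If both components are \'etale over the weight space at $x$ with trivial residue extension, so that $A_1=A_2=\Rh$, then
\[ J=\min_{f\in\cF}\ \ord\big(L_p(C_1,f)-L_p(C_2,f)\big). \]
If in addition $x$ has characteristic zero, and either $k\notin\Z_{\geq0}$ or the slope is less than $1$, then
\[ J=\min_{\chi}\ \ord\big(L_p(C_1,\chi)-L_p(C_2,\chi)\big), \]
where $\chi$ runs over the Dirichlet characters of $p$-power conductor.
\end{theorem}

The condition for equality says that the two $L$-functions are restrictions of a single $L$-function. In \cite{KM} this holds by construction, because the residual hypotheses provide a period on the whole local Hecke algebra. Thus Theorem \ref{crossing theorem} extends \cite[Theorem 1.2]{KM}. For Hida families we also recover the intersection as a scheme over the Iwasawa algebra (Corollary \ref{Hida crossing}).

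\subsection{Ramification over the weight space}

The same spanning statement extends the ramification theorem \cite[Theorem 1.3]{KM} to the whole eigencurve, again with no tame twists.

\begin{theorem}\label{ramification theorem}
Let $C=\Spec A$ be a component through $x$ with a period, and let $\cF$ be as in Theorem \ref{spanning theorem}. The differentials $dL_p(C,f)$ with $f\in\cF$ generate $\Omega^1_{A/\Rh}$. If $x$ has characteristic zero, $C$ is regular at $x$, and $T$ is a uniformizer of $\Rh$, then the ramification index $e$ of $C$ at $x$ satisfies
\[ e-1=\max_{f\in\cF}\ \Big(\text{order of the pole of }\tfrac{d}{dT}L_p(C,f)\text{ at }x\Big). \]
\end{theorem}

\subsection{Further Remarks}

For odd $p$ the $p$-adic $L$-function has $p-1$ branches, indexed by the powers of the Teichm\"uller character. A period of a given sign sees the $(p-1)/2$ branches of that parity, and our theorems use these branches together. The strongest statement one could hope for is that any one branch is enough. For $p=3$ this is what we prove. For $p\geq5$ we have not proved it. Its integral form would imply that the analytic $\mu$-invariant of every residually irreducible ordinary form vanishes, which is Greenberg's conjecture. See \cite{HY} for $p\leq 3$, and \cite{GZ} for a fixed elliptic curve and all large $p$. We also do not address when a sign eigenspace of $H_x$ is free at a crossing point of positive slope. The inequality $J\leq I$ does not depend on this.

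Two ideas in our proof have antecedents. Matrices of $p$-power determinant that fix a pair of cusps were used by Darmon \cite{Da} to study the measures attached to weight two forms. Independence properties of the powers of $1+Z$ are the basis of Sinnott's proof \cite{Si} of the Ferrero--Washington theorem.

\section{Modular Symbols and Distributions}

In this section and the next, $N$ may be divisible by $p$ unless we say otherwise. We put $\Gamma=\Gamma_1(N)\cap\Gamma_0(p)$.

\subsection{Distributions}

Let $E$ be a finite extension of $\Q_p$, a local field of characteristic $p$, or a finite field of characteristic $p$ with the trivial absolute value. A continuous function $f:\Z_p\to E$ has a Mahler expansion $\sum_j a_j\binom zj$. Call a set of such functions \emph{bounded} if there are $C$ and $\rho<1$ such that $|a_j|\leq C\rho^j$ for all its members and all $j$. Let $\cA$ be the union of the bounded sets. Let $\cD$ be the space of linear forms on $\cA$ that are bounded on each bounded set. For $\mu\in\cD$ we have $\mu(f)=\sum_j a_j\,\mu\big(\binom zj\big)$. Hence $\mu$ is determined by its Amice transform
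\[ \sum_{j\geq0}\mu\Big(\binom zj\Big)Z^j\in E[[Z]], \]
which can be any series converging on the open unit disc. Translation by $a\in\Z_p$ multiplies the transform by $(1+Z)^a$.

In characteristic zero, $\cA$ is the space of locally analytic functions with its usual bounded sets \cite{Am}. In characteristic $p$, a set is bounded exactly when there are $C$ and $\rho<1$ such that its members satisfy
\[ |f(z)|\leq C,\qquad |f(z)-f(z')|\leq C\rho^{p^n}\quad\text{whenever }z\equiv z'\bmod p^n. \]
These are the super-H\"older functions of \cite{BR}. One direction holds because $\binom zj$ depends only on $z \bmod p^n$ when $j<p^n$. For the other, write $a_j=(\nabla^jf)(0)$, where $\nabla$ is the difference operator, and use $\nabla^{p^n}f(z)=f(z+p^n)-f(z)$. When $E$ is finite, $\cA$ consists of the locally constant functions.

These descriptions show that $\cA$ is an algebra. It contains the locally constant functions and the continuous characters of $\Z_p^\times$, extended by zero. Bounded sets are preserved by multiplication by an element of $\cA$, and by transport along a fractional linear bijection between two discs in $\Z_p$. So all these operations make sense on distributions. We say that $\mu$ is \emph{supported at $r$} if it vanishes on every disc not containing $r$. In characteristic $p$ such a $\mu$ is a multiple of the Dirac distribution $\delta_r$, because the functions $\binom zj$ are locally constant.

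\subsection{Modular Symbols and Hecke Operators}

Fix a continuous character $\kappa:\Z_p^\times\to E^\times$. In characteristic zero let $k=\kappa'(1)$, so that $\kappa(1+w)=\sum_j\binom kj w^j$ for small $w$. The matrices $g=\mat abcd\in M_2(\Z_p)$ with $p\mid c$, $p\nmid d$ and $\det g\neq0$ form a monoid $\Sigma_0$. It acts on $\cD$ on the left by
\[ (g\mu)(f)=\mu\big(\kappa(cz+d)f(gz)\big),\qquad gz=\frac{az+b}{cz+d}. \]
Each $g$ acts injectively, and $g\mu$ vanishes outside the disc $g\Z_p$.

Let $\Symb_\Gamma(\cD)$ be the space of $\Gamma$-equivariant homomorphisms from the degree zero divisors on $\PP^1(\Q)$ to $\cD$. Let $\Delta(n)$ be the set of integer matrices in $\Sigma_0$ of determinant $n$ with $c\equiv0$ and $d\equiv1\bmod N$. The Hecke operators are
\[ (T_n\Phi)(D)=\sum_{g\in\Delta(n)/\Gamma}g\,\Phi(g^{-1}D), \]
and we write $U=T_p$. The diamond operators, and the involution given by $\iota=\mat{-1}001$, are defined by the same formula with a single matrix. The eigenvalue of $\iota$ is called the \emph{sign}. A symbol has \emph{finite slope} if it lies in a finite dimensional $U$-stable space $V$ on which $U$ is bijective. Negative powers of $U$ are always taken in such a space.

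\begin{lemma}\label{zoom lemma}
The map $g\mapsto g\Z_p$ is a bijection from $\Delta(p^n)/\Gamma$ to the set of discs $a+p^n\Z_p$. For $g\in\Delta(p^n)$ we have
\[ (U^n\Phi)(gD)|_{g\Z_p}=g\,\Phi(D). \]
\end{lemma}

\begin{proof}
Given $g=\mat abcd\in\Delta(p^n)$, choose an integer $a'\equiv b/d\bmod p^n$. Then $b-a'd$ and $a-a'c$ are divisible by $p^n$, the latter because $d(a-a'c)\equiv\det g$. Hence $\mat{p^n}{a'}01^{-1}g\in\Gamma$. So the matrices $\mat{p^n}{a'}01$, with $a'$ taken modulo $p^n$, represent the cosets. This gives the bijection and shows that $U^n=T_{p^n}$. In the sum defining $T_{p^n}$, only the coset of $g$ contributes on the disc $g\Z_p$.
\end{proof}

For $r\in\Z_{(p)}$ and $t\in p\Z_p$ we put
\[ u_t=\mat1r01\mat10t1\mat1{-r}01\in\Sigma_0. \]
This matrix fixes $r$. In the coordinate $y=1/(z-r)$ it is the translation $y\mapsto y+t$. The set $\Z_p\setminus\{r\}$ is covered by the discs
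\[ B(y_0)=\{z: y\in y_0+p\Z_p\},\qquad y_0\in\Q_p\setminus p\Z_p, \]
and each of them is stable under $u_t$.

\begin{lemma}\label{transform lemma}
For each such disc $B=B(y_0)$ there is a linear map $F_B:\cD\to E[[Z]]$ whose kernel consists of the distributions vanishing on $B$, and which satisfies
\[ F_B(u_t\mu)=(1+Z)^{t/p}F_B(\mu)\qquad(t\in p\Z_p). \]
\end{lemma}

\begin{proof}
Restrict $\mu$ to $B$, multiply it by $\kappa(y_0/y)$, transport it to $\Z_p$ by $z\mapsto(y-y_0)/p$, and take the Amice transform. The steps after the restriction are injective. The automorphy factor of $u_t$ is $\kappa(1+t(z-r))=\kappa((y+t)/y)$. So $u_t$ sends the test function $\kappa(y_0/y)\phi(y)$ to $\kappa(y_0/y)\phi(y+t)$, and it becomes translation by $t/p$ on $\Z_p$.
\end{proof}

\subsection{Boundary Symbols}

A \emph{boundary symbol} is one of the form $[s]-[s']\mapsto b(s)-b(s')$, where $b:\PP^1(\Q)\to\cD$ is $\Gamma$-equivariant. We call it a \emph{Dirac symbol} if $b(r)\in E\delta_r$ for $r\in\Z_{(p)}$ and $b$ vanishes at all other cusps. The Hecke operators act on the functions $b$ by the formula above, and Lemma \ref{zoom lemma} holds for them as well. Both classes of symbols are stable under the Hecke operators and $\iota$.

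For $r\in\Z_{(p)}$ and $q=p^n$, let
\[ \sigma_q=\mat q{(1-q)r}01. \]
This is the contraction $z-r\mapsto q(z-r)$. It lies in $\Delta(q)$ when $n$ is sufficiently divisible, and it fixes $\delta_r$. There are finitely many $\Gamma$-orbits of cusps, so Lemma \ref{zoom lemma} shows that $U$ has finite order on the Dirac symbols.

\begin{lemma}\label{boundary lemma}
Let $b:\PP^1(\Q)\to\cD$ be $\Gamma$-equivariant. Let $Q$ be the quotient of the space of boundary symbols by the Dirac symbols.
\begin{enumerate}
\item If $s\notin\Z_{(p)}$ then $b(s)=0$. If $r\in\Z_{(p)}$ then $b(r)$ is supported at $r$.
\item We have $Q=0$ unless $E$ has characteristic zero and $k\in\Z_{\geq0}$.
\item In that case $Q$ is finite dimensional and $U$ has slope $k+1$ on it. If $p\nmid N$, then $\iota$ acts on $Q$ as a scalar multiple of $T_\ell$, for any prime $\ell\nmid Np$ with $\ell\equiv-1\bmod N$.
\end{enumerate}
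\end{lemma}

\begin{proof}
(1) Let $s\notin\Z_{(p)}$ and put $u=\mat10{1/s}1$. This is an invertible element of $\Sigma_0$ that sends $\infty$ to $s$. For some integer $a\neq0$ we have $u\mat1a01u^{-1}\in\Gamma$. Then $(1+Z)^a-1$ kills the Amice transform of $u^{-1}b(s)$, so $b(s)=0$. If $r\in\Z_{(p)}$, then $u_t\in\Gamma$ for some nonzero integer $t$. Lemma \ref{transform lemma} shows in the same way that $b(r)$ vanishes on every $B(y_0)$.

(2) In characteristic $p$ this follows from (1). In characteristic zero put $\mu=b(r)$ and $w=z-r$. As $t\to0$,
\[ (u_t\mu)(w^j)=\mu(w^j)+t(k-j)\mu(w^{j+1})+O(t^2). \]
Since $\mu$ is fixed by $u_t$ for arbitrarily small $t\neq0$, we get $\mu(w^i)=0$ unless $i=0$ or $i=k+1$.

(3) For $v=(v_1,v_2)\in\Z_{(p)}\times\Z_{(p)}^\times$, with $r=v_1/v_2$, put
\[ \beta(v)=\kappa(v_2)^{-1}v_2^{2k+2}\;b(r)\big((z-r)^{k+1}\big). \]
By the proof of (2), the map $b\mapsto\beta$ is injective on $Q$, and $Q$ is finite dimensional. Using $\sigma_q$ as above, we see that $U^n=p^{n(k+1)}$ on $Q$ for sufficiently divisible $n$.

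We have $gz-gr=\det(g)(z-r)/((cz+d)(cr+d))$. It follows that the operation $b\mapsto g\,b\,g^{-1}$ replaces $\beta(v)$ by $\det(g)^{k+1}\beta(g^{-1}v)$. In particular $\beta$ is $\Gamma$-invariant. Suppose that $p\nmid N$, and let $v\in\Z^2$ be primitive with $p\nmid v_2$. The $\Gamma$-orbit of $v$, and hence $\beta(v)$, depends only on $v\bmod N$ up to the action of the matrices $\mat1*01$.

The $\ell+1$ cosets $g\Gamma$ in $\Delta(\ell)$ correspond to the lattices $g\Z^2$ of index $\ell$, and $g\equiv\mat{-1}*01\bmod N$. Exactly one of these lattices contains $v$. For that coset $g^{-1}v$ is primitive, and $\beta(g^{-1}v)=\beta(\iota v)$. For the other cosets $\ell g^{-1}v$ is primitive, and homogeneity gives $\beta(g^{-1}v)=\kappa(-\ell)\ell^{-2k-2}\beta(\iota v)$. Summing, we find that on $Q$
\[ T_\ell=(-1)^{k+1}\big(\ell^{k+1}+\kappa(-\ell)\ell^{-k}\big)\,\iota. \]
The scalar is nonzero because $\kappa(-\ell)\ell^{-k}$ is a root of unity.
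\end{proof}

\section{Special Values of Symbols of Finite Slope}

In this section we prove Theorem \ref{kernel theorem}. We then show that locally constant test functions are often enough to detect a symbol.

\subsection{Self-similarity at a Rational Point}

\begin{lemma}\label{similarity lemma}
Let $r\in\Z_{(p)}$, and let $s$ be a cusp such that $t=1/(s-r)$ lies in $pN\Z_p$. We allow $s=\infty$ and $t=0$. There is an $m\geq1$ such that for all $q=p^n$ with $m\mid n$, and all symbols $\Psi$,
\[ (U^n\Psi)([s]-[r])|_{r+q\Z_p}=\sigma_q\,u_{(q-1)t}\,\Psi([s]-[r]). \]
\end{lemma}

\begin{proof}
The matrix $g=u_t\sigma_qu_{-t}$ has determinant $q$ and fixes both $r$ and $s$. Multiplying out gives
\[ g=\sigma_qu_{(q-1)t}=1+(q-1)\begin{pmatrix}1+rt&-r(1+rt)\\ t&-rt\end{pmatrix}. \]
The last matrix has entries in $\Z_{(p)}$, and its bottom row lies in $pN\Z_p$. Choose $m$ so that $p^m-1$ is divisible by the product of its denominators and the prime-to-$p$ part of $N$. Then $g\in\Delta(q)$ and $g\Z_p=r+q\Z_p$. Now apply Lemma \ref{zoom lemma}.
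\end{proof}

Different cusps $s$ give different unipotent factors. The next lemma lets us tell them apart.

\begin{lemma}\label{valuation lemma}
Let $W\subset E[[Z]]$ be a finite dimensional $E$-subspace. Then $W\cap(1+Z)^\tau W=0$ for all but finitely many $\tau\in\Z_{(p)}$.
\end{lemma}

\begin{proof}
By Chevalley's extension theorem, the $(1+Z)$-adic valuation of the rational function field $E(Z)$ extends to a valuation $\mathrm v$ of the abstract field $E((Z))$. It is trivial on $E$, and its value group is an ordered abelian group, hence torsion-free. Elements with distinct valuations are linearly independent over $E$. So $\mathrm v$ takes only finitely many values on $W\setminus\{0\}$.

If $\tau=a/b$ then $((1+Z)^\tau)^b=(1+Z)^a$. Hence $\mathrm v((1+Z)^\tau)=\tau\,\mathrm v(1+Z)$, and these values are distinct for distinct $\tau$. If $W\cap(1+Z)^\tau W\neq0$, then $\tau\,\mathrm v(1+Z)$ is a difference of two elements of the finite set $\mathrm v(W\setminus\{0\})$.
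\end{proof}

\subsection{The Support of a Modular Symbol}

\begin{theorem}\label{support theorem}
Let $\Phi$ have finite slope and let $s_1\neq s_2$ be cusps. If $\Phi([s_1]-[s_2])$ vanishes on some disc in $\Z_p$, then $\Phi$ is a boundary symbol.
\end{theorem}

\begin{proof}
Let $V$ be a finite dimensional space containing $\Phi$ on which $U$ is bijective.

\emph{Step 1.} Choose an integer $a\neq s_1,s_2$ in the given disc. Let $g=\mat{p^{n_0}}a01$ with $n_0$ large. Then $g\Z_p$ lies in the disc, and $1/(g^{-1}s_i)\in pN\Z_p$. Put $\Psi=U^{-n_0}\Phi$ and rename $g^{-1}s_i$ as $s_i$. Lemma \ref{zoom lemma} gives
\[ \Psi([s_1]-[s_2])=0. \]
Boundary symbols are stable under $U$, so it is enough to show that $\Psi$ is one.

\emph{Step 2.} We claim that $\Psi([s_1]-[r])$ is supported at $r$ for every $r\in\Z_{(p)}$. The rational numbers $t_i=1/(s_i-r)$ are distinct and lie in $pN\Z_p$. Choose $m$ so that Lemma \ref{similarity lemma} applies to both, and put $\Psi_n=U^{-n}\Psi$. Restrict the equality $\Psi([s_1]-[r])=\Psi([s_2]-[r])$ to $r+q\Z_p$, where $q=p^n$ and $m\mid n$. Since $\sigma_q$ is injective, we obtain
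\[ u_{(q-1)t_1}\Psi_n([s_1]-[r])=u_{(q-1)t_2}\Psi_n([s_2]-[r]). \]
Fix a disc $B=B(y_0)$. By Lemma \ref{transform lemma},
\[ F_B\big(\Psi_n([s_1]-[r])\big)=(1+Z)^{(q-1)(t_2-t_1)/p}\,F_B\big(\Psi_n([s_2]-[r])\big). \]
Let $W$ be the span of the series $F_B(\Psi'([s_i]-[r]))$ for $\Psi'\in V$ and $i=1,2$. It is finite dimensional and independent of $n$. The exponents above are distinct for distinct $n$. So by Lemma \ref{valuation lemma}, the distribution $\Psi_n([s_1]-[r])$ vanishes on $B$ for all large multiples $n$ of $m$.

The span of these $\Psi_n$ is a subspace of $V$ stable under $U^{-m}$. Being finite dimensional, it is also stable under $U^m$, so it contains $\Psi$. Thus $\Psi([s_1]-[r])$ vanishes on $B$. As $B$ was arbitrary, the claim follows.

\emph{Step 3.} Put $b(s)=\Psi([s]-[s_1])$ for every cusp $s$. For $\gamma\in\Gamma$, the distribution
\[ b(\gamma s)-\gamma\, b(s)=\Psi([\gamma s_1]-[s_1]) \]
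does not depend on $s$. Taking $s=0$ and $s=1$ and using Step 2, we see that it is supported at $\gamma(0)$ and also at $\gamma(1)$. It is therefore zero. Hence $b$ is $\Gamma$-equivariant, and $\Psi$ is a boundary symbol.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel theorem}]
If $\Phi$ is a boundary symbol, then $\Phi([\infty]-[0])$ is supported at $0$ by Lemma \ref{boundary lemma}, so $L_\Phi=0$. The second condition clearly implies the third. The third implies the first by Theorem \ref{support theorem}.
\end{proof}

\begin{corollary}
Let $\Phi_1,\dots,\Phi_d$ be eigensymbols of finite slope and of the same weight, with distinct systems of eigenvalues. If none of them is a boundary symbol, then $L_{\Phi_1},\dots,L_{\Phi_d}$ are linearly independent on every disc in $\Z_p^\times$. In particular they are nonzero.
\end{corollary}

\begin{proof}
A linear relation makes $\sum c_i\Phi_i$ a boundary symbol. Boundary symbols form a Hecke module, so each $c_i\Phi_i$ is a boundary symbol.
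\end{proof}

\subsection{Locally Constant Test Functions}

\begin{proposition}\label{locally constant}
Suppose that $E$ has characteristic zero and $p\nmid N$. Let $\Phi$ lie in a finite dimensional $U$-stable space $V$ on which all eigenvalues of $U$ have the same valuation $h<\infty$. Then $\Phi$ is a boundary symbol in each of the following cases:
\begin{enumerate}
\item $h<1$, and $L_\Phi$ kills every locally constant function.
\item $k\notin\Z_{\geq0}$, and $L_\Phi$ gives mass zero to $1+p^n\Z_p$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a norm on $V$. The degree zero divisors form a finitely generated $\Z[\Gamma]$-module. The functions $\kappa(cz+d)(\gamma z)^j$, for $\gamma\in\Gamma$ and $j\geq0$, form a bounded set. So there is a $C$ with $|\Psi(D)(z^j)|\leq C\|\Psi\|$ for all $\Psi\in V$, all $D$ and all $j$. By Lemma \ref{zoom lemma}, for integers $a$ prime to $p$ and $n,j\geq1$,
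\[ \big|L_\Phi\big((z-a)^j\,1_{a+p^n\Z_p}\big)\big|\leq C|p|^{n}\,\|U^{-n}\Phi\|. \]
The right side tends to zero because $h<1$. Expand a polynomial in $\Z_p[z]$ about the centre of each disc $a+p^n\Z_p$. The constant terms contribute nothing, by hypothesis. Letting $n\to\infty$ shows that $L_\Phi$ kills all polynomials. So $L_\Phi=0$, and Theorem \ref{kernel theorem} applies.

(2) We may enlarge $E$, since it is enough to prove that $L_\Phi=0$. So we may assume that $U$ has an eigenvalue $\alpha\in E$. Put $\Psi=U^{-1}\Phi$ and $\Psi_n=(\alpha U^{-1})^n\Psi$. The eigenvalues of $\alpha U^{-1}$ are units, so it lies in a compact subgroup of $GL(V)$.

Take $r=0$, $s=-1/p$ and $t=-p$. Lemma \ref{zoom lemma}, applied to $\mat p101$, shows that $\Psi([\infty]-[s])$ gives mass zero to $p^n\Z_p$ for large $n$. Choose $m$ so that Lemma \ref{similarity lemma} applies to the cusps $\infty$ and $s$. From now on $n$ runs over the nonnegative multiples of $m$, and $q=p^n$. Put $\nu_n=u_{-t}\Psi_n([s]-[0])$. For large $n$ that lemma gives
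\[ \Psi_n([\infty]-[0])(1)=(u_{qt}\nu_n)(1)=\nu_n\big(\kappa(1+qtz)\big). \]
Define
\[ c_0(n)=\nu_n(1)-\Psi_n([\infty]-[0])(1),\qquad c_j(n)=\binom kj t^j\,\nu_n(z^j)\quad(j\geq1). \]
The $\Psi_n$ are bounded in $V$. Expanding $\kappa(1+qtz)$ therefore gives, for each fixed $i$,
\[ \sum_{j=0}^i c_j(n)q^j=O(|q|^{i+1})\qquad(n\to\infty). \]
If $c_0,\dots,c_{i-1}$ vanish identically, this says that $c_i(n)\to0$. Now $c_i(n)$ is the value of a fixed linear form on $\Psi_n$. By compactness, every term of the sequence $(\Psi_n)$ is the limit of a subsequence. Hence $c_i$ vanishes identically, and by induction all the $c_j$ do.

Since $k\notin\Z_{\geq0}$, no $\binom kj$ is zero. Taking $n=0$ we get $\nu_0(z^j)=0$ for all $j\geq1$. Thus $\Psi([s]-[0])=u_t\nu_0$ is a multiple of $\delta_0$. By Theorem \ref{support theorem}, $\Psi$ is a boundary symbol, and so is $\Phi$.
\end{proof}

\section{$p$-adic $L$-functions in families}

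From now on $N$ is prime to $p$. We treat Hida families first, since there we can work integrally.

\subsection{Hida Families}

For $c\geq1$ let $\widetilde H_c$ be the homology of $X_1(Np^c)$ relative to the cusps, with coefficients in $\Z_p$. It is spanned by the classes $\{D\}$ of degree zero divisors, and $U\{D\}=\sum_{g\in\Delta(p)/\Gamma}\{g^{-1}D\}$. Let $\mathbf e=\lim U^{n!}$ and put
\[ H_c=\mathbf e\,H_1(X_1(Np^c),\Z_p),\qquad H^{\ord}=\varprojlim_c H_c. \]
By Hida's theorem \cite{Hi}, $H^{\ord}$ is finitely generated over $\Lambda=\Z_p[[\Z_p^\times]]$. Let $\T^{\ord}$ be the Hecke algebra acting on it. The two-variable $p$-adic $L$-function of Mazur and Kitagawa (see \cite{EWP}) is, up to $z\mapsto-z$, the measure on $\Z_p^\times$ given by
\[ \mathbf L(a+p^n\Z_p)=U^{-n}\mathbf e\,\{[\infty]-[-a/p^n]\}. \]

\begin{theorem}\label{Hida theorem}
The measure $\mathbf L$ takes values in $H^{\ord}$. For any disc $B_0\subset\Z_p^\times$, the $\Z_p$-span of the values $\mathbf L(B)$ on the discs $B\subset B_0$ is dense in $H^{\ord}$. In particular, finitely many of these values span $H^{\ord}$ over $\Lambda$.
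\end{theorem}

\begin{proof}
Fix $c$ and work with $\Gamma=\Gamma_1(Np^c)$. Let $s\notin\Z_{(p)}$ be a cusp. In the free $\Z_p$-module on the $\Gamma$-orbits of cusps we have $U^n[s]=\sum[g^{-1}s]$, with one term for each disc $g\Z_p$ of radius $p^{-n}$. The terms are constant on the orbits of the stabilizer of $s$. As in Lemma \ref{boundary lemma}, this stabilizer contains an element that is conjugate, by an isometry of $\Z_p$, to translation by some $a\neq0$. For large $n$ its orbits have size $p^{n-v_p(a)}$. Hence $\mathbf e[s]=0$. So the values of $\mathbf L$ have trivial boundary and lie in $H_c$.

Suppose that the $\mathbf L(B)$ with $B\subset B_0$ do not span $H_c$. Then a nonzero map $\phi:H_c\to\F_p$ kills them all. The quotient $\mathbf e\widetilde H_c/H_c$ is free over $\Z_p$, so $\phi$ extends to $\mathbf e\widetilde H_c$. Define
\[ \Phi_\phi(D)(g\Z_p)=\phi\big(U^{-n}\mathbf e\,\{g^{-1}D\}\big),\qquad g\in\Delta(p^n). \]
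This is well defined by Lemma \ref{zoom lemma}, additive in the disc by the formula for $U$, and visibly $\Gamma$-equivariant. So $\Phi_\phi$ is a symbol over $E=\F_p$ with trivial $\kappa$. The same formula gives $U\Phi_\phi=\Phi_{\phi\circ U}$, so $\Phi_\phi$ has finite slope.

By construction $\Phi_\phi([\infty]-[0])$ vanishes on $B_0$. Theorem \ref{support theorem} shows that $\Phi_\phi$ is a boundary symbol. Then $\phi(\mathbf e\{D\})=\Phi_\phi(D)(\Z_p)$ depends only on the boundary of $\{D\}$. So $\phi$ kills $H_c$, which is a contradiction.

The values therefore span every $H_c$, and this proves density. Their $\Lambda$-span is finitely generated, hence closed, hence equal to $H^{\ord}$.
\end{proof}

Vatsal \cite{Va} showed that, under multiplicity one, congruent forms have congruent $p$-adic $L$-functions. The converse in \cite[Theorem 1.1]{KM} uses tame twists and forms of equal weight. Neither is needed for ordinary forms.

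\begin{corollary}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$. Let $\lambda_1,\lambda_2:\T^{\ord}\to\cO$ be continuous homomorphisms. Let $\Omega_i:H^{\ord}\to\cO$ be continuous, $\lambda_i$-linear and nonzero modulo $\varpi$. If the measures $\Omega_1\circ\mathbf L$ and $\Omega_2\circ\mathbf L$ are congruent modulo $\varpi^n$ on some disc, then $\lambda_1\equiv\lambda_2\bmod\varpi^n$.
\end{corollary}

\begin{proof}
By density $\Omega_1\equiv\Omega_2\bmod\varpi^n$. So $(\lambda_1(\theta)-\lambda_2(\theta))\Omega_1\equiv0$ for every $\theta\in\T^{\ord}$, and $\Omega_1$ takes a unit value.
\end{proof}

\subsection{The eigencurve}

We recall the local pieces of the eigencurve of modular symbols. See \cite{Be} for characteristic zero and \cite{JN} for the boundary of the weight space.

Let $R$ be the ring of functions on a connected rational affinoid in a component of the extended weight space, and let $\kappa_R$ be its universal character. The ring $R$ is a Banach--Tate principal ideal domain of characteristic zero, with $|p|<1$, and its residue fields are local fields. Let $\cD_R$ be the module of series $\sum\mu_jZ^j\in R[[Z]]$ such that $|\mu_j|\rho^j\to0$ for all $\rho<1$. It carries the weight $\kappa_R$ action of $\Sigma_0$, which specializes to the action on $\cD$ at each maximal ideal of $R$.

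For $h\geq0$ and a small enough affinoid, $\Symb_\Gamma(\cD_R)$ has a slope decomposition for $U$. (The paper \cite{JN} works with cohomology without supports. Its Riesz theory applies equally to $\Symb_\Gamma(\cD_R)$, which is the kernel of a map between finite sums of copies of $\cD_R$.) Let $M$ be the part of slope at most $h$. We use only the following properties of $M$:
\begin{itemize}
\item It is a finitely generated $R$-module and a direct summand of $\Symb_\Gamma(\cD_R)$.
\item It is stable under the Hecke operators and $\iota$, and $U$ is bijective on it.
\item It contains the module $M^\partial$ of Dirac symbols over $R$, since $U$ has finite order on these.
\end{itemize}

The module of cuspidal symbols is $S=M/M^\partial$. Let $\T$ be the $R$-algebra of endomorphisms of $S$ generated by $U$, the diamond operators and the $T_\ell$. The operators at primes dividing $N$ may be included or omitted. A point $x$ of the cuspidal eigencurve is a maximal ideal of such a ring $\T$. We write $\gothn=x\cap R$ and $E=R/\gothn$, and we let $\T_x$ and $\Rh$ be the completions at $x$ and $\gothn$.

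\begin{lemma}\label{fibre lemma}
For every maximal ideal $\gothn$ of $R$, specialization embeds $M/\gothn M$ in $\Symb_\Gamma(\cD)$ and identifies $M^\partial/\gothn M^\partial$ with the Dirac symbols over $E$. The $R$-module $S$ is free.
\end{lemma}

\begin{proof}
Let $\gothn=(\varpi)$. Ideals of $R$ are closed, so division by $\varpi$ is bounded on $\gothn$ by the open mapping theorem. Hence a symbol in $M$ that specializes to zero is $\varpi$ times a symbol with values in $\cD_R$. That symbol lies in $M$, because $M$ is a direct summand of a torsion-free module.

The Dirac symbols form a free module. It has one basis element for each orbit $\Gamma r\subset\Z_{(p)}$ such that the weight character is trivial on $cr+d$ for all $\mat abcd\in\Gamma$ fixing $r$. The number $cr+d$ is a rational eigenvalue of this matrix, so it is $\pm1$. The condition is therefore the same over $R$ and over $E$, unless $E$ has characteristic $2$, $\kappa_R(-1)=-1$, and $\Gamma$ contains an element of trace $-2$. In that case $N\mid4$, so $N=1$. Then $-1\in\Gamma$ acts by $-1$ on $\cD_R$ and $M=0$. Such weights carry no points, and we exclude them.

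Finally, $M^\partial\to M$ remains injective modulo every maximal ideal. So $S$ is torsion-free.
\end{proof}

Put $H=\Hom_R(S,R)$. Let $f:\Z_p^\times\to\Z_p$ be locally analytic, and extend it by zero. Its Mahler coefficients decay geometrically, so it can be paired with $\cD_R$. The linear form $\Phi\mapsto\Phi([\infty]-[0])(f)$ kills $M^\partial$. It therefore defines an element $L(f)\in H$. This is the two-variable $p$-adic $L$-function.

\begin{definition}\label{def Hx}
We call $x$ \emph{critical Eisenstein} if its system of eigenvalues occurs in the space $Q$ of Lemma \ref{boundary lemma}. If $x$ is not critical Eisenstein, we put $H_x=H\otimes_\T\T_x$.

If $x$ is critical Eisenstein, that lemma shows that $x$ has characteristic zero, that $k\in\Z_{\geq0}$, and that the slope is $k+1$. It also shows that $\iota$ acts on the localization $Q_x$ by a single sign $\epsilon$. In this case we let $H_x$ be the part of $H\otimes_\T\T_x$ of sign $-\epsilon$.

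In both cases we also write $L(f)$ for the image of $L(f)$ in $H_x$.
\end{definition}

\subsection{Proof of Theorem \ref{spanning theorem}}

The $E$-dual of $H_x/\gothn H_x$ is $(S/\gothn S)_x$, or its part of sign $-\epsilon$ if $x$ is critical Eisenstein. By Nakayama's lemma, it is enough to show that an element $\overline\Phi$ of this space is zero if it is killed by $L(f)$ for all $f\in\cF$.

Lift $\overline\Phi$ to $\Phi\in V=(M/\gothn M)_x$, taking $\Phi$ of sign $-\epsilon$ in the critical Eisenstein case. By Lemma \ref{fibre lemma}, $\Phi$ is a symbol of finite slope over $E$. The eigenvalues of $U$ on $V$ are conjugate over $E$, so they all have the same valuation. We know that $L_\Phi(f)=0$ for $f\in\cF$, and we claim that $\Phi$ is a boundary symbol.

In case (a), and in case (b) in characteristic $p$, the $E$-span of $\cF$ contains the restrictions to $\Z_p^\times$ of all the functions $\binom zj$. So $L_\Phi=0$, and Theorem \ref{kernel theorem} applies. In the remaining cases Proposition \ref{locally constant} applies. This proves the claim.

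The image of $\Phi$ in $Q$ lies in $Q_x$. It vanishes, either because $Q_x=0$ or because it has the wrong sign. So $\Phi$ is a Dirac symbol. By Lemma \ref{fibre lemma} it comes from $M^\partial$, and hence $\overline\Phi=0$. \qed

\section{Crossing components of the eigencurve}

\subsection{Periods}

Let $A$ be an algebra over a Hecke algebra, and let $H'$ be a Hecke module. By a \emph{period} with values in $A$ we mean a Hecke-linear map $\Omega:H'\to A$ whose image generates the unit ideal. When $A$ is a quotient of $\T_x$ and $H'=H_x$, this is the definition given in the overview.

Suppose that $A=\T_x/\gotha$ is a discrete valuation ring, with $\gotha$ a minimal prime. The module $H$ is faithful over $\T$. Moreover its two sign eigenspaces have the same support near a classical weight, because classical cusp forms are dense there and occur with both signs \cite{Be}. So $H_x\otimes_{\T_x}A$ has positive rank, and it surjects onto $A$. This gives a period on every component that is regular at $x$. The same argument gives a period on the normalization of any branch.

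\subsection{Two ideals of $L$-values}

The following statement is purely algebraic. Let $R'$ be a commutative ring and $\T'$ a commutative $R'$-algebra. Let $H'$ be a $\T'$-module that is spanned \emph{over $R'$} by elements $L(f)$, $f\in\cF$. For $i=1,2$, let $\lambda_i:\T'\to A_i$ be a ring homomorphism and $\Omega_i:H'\to A_i$ a period. Put $L_i(f)=\Omega_i(L(f))$. We consider three ideals of $A_1\otimes_{R'}A_2$:
\begin{align*}
\mathfrak I&=\big(\lambda_1(\theta)\otimes1-1\otimes\lambda_2(\theta):\theta\in\T'\big),\\
\mathfrak M&=\big(L_1(f)\otimes L_2(f')-L_1(f')\otimes L_2(f): f,f'\in\cF\big),\\
\mathfrak J&=\big(L_1(f)\otimes1-1\otimes L_2(f): f\in\cF\big).
\end{align*}
The quotient by $\mathfrak I$ is $A_1\otimes_{\T'}A_2$, the coordinate ring of the intersection.

\begin{proposition}\label{ideal proposition}
We have $\mathfrak I\subset\mathfrak M\subset\mathfrak J$. The three ideals are equal if and only if $\Omega_1$ and $\Omega_2$ induce the same map $H'\to A_1\otimes_{\T'}A_2$.
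\end{proposition}

\begin{proof}
The inclusion $\mathfrak M\subset\mathfrak J$ is clear. Since the $L(f)$ span $H'$ over $R'$, we have
\[ \Omega_1(\xi)\otimes\Omega_2(\eta)\equiv\Omega_1(\eta)\otimes\Omega_2(\xi)\pmod{\mathfrak M} \]
for all $\xi,\eta\in H'$. Apply this first to the pair $(\theta\xi,\eta)$ and then to the pair $(\xi,\eta)$. We get
\[ \lambda_1(\theta)\Omega_1(\xi)\otimes\Omega_2(\eta)\equiv\Omega_1(\eta)\otimes\lambda_2(\theta)\Omega_2(\xi)\equiv\Omega_1(\xi)\otimes\lambda_2(\theta)\Omega_2(\eta). \]
The elements $\Omega_1(\xi)\otimes\Omega_2(\eta)$ generate the unit ideal. Hence $\lambda_1(\theta)\otimes1-1\otimes\lambda_2(\theta)\in\mathfrak M$.

Finally, $\mathfrak J\subset\mathfrak I$ says that the two maps $H'\to A_1\otimes_{\T'}A_2$ agree on every $L(f)$. They are $R'$-linear, so this holds exactly when they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{crossing theorem}}

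By Theorem \ref{spanning theorem} we may apply Proposition \ref{ideal proposition} to $\Rh$, $\T_x$ and $H_x$. The colength of $\mathfrak I$ is $I$, which is finite, and the colength of $\mathfrak J$ is $J$. So $J\leq I$. Equality holds exactly when $\Omega_1$ and $\Omega_2$ agree in $\T_x/(\gotha_1+\gotha_2)$.

The coordinate ring $\T_x/(\gotha_1\cap\gotha_2)$ of $C_1\cup C_2$ is the fibre product of $A_1$ and $A_2$ over $\T_x/(\gotha_1+\gotha_2)$. So the periods agree there exactly when they come from a linear map $H_x\to\T_x/(\gotha_1\cap\gotha_2)$. The target is local and the image contains a unit, so such a map is a period.

If $A_1=A_2=\Rh$, then $\mathfrak J$ is the ideal of $\Rh$ generated by the differences $L_p(C_1,f)-L_p(C_2,f)$. This gives the first formula for $J$. The ideal $\mathfrak J$ is generated by all the values of $\Omega_1-\Omega_2$, so it does not depend on the spanning set $\cF$.

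Under the last hypothesis of the theorem, cases (b) and (c) of Theorem \ref{spanning theorem} allow us to take for $\cF$ the characteristic functions of all discs in $\Z_p^\times$. These have the same $\overline{\Q}_p$-span as the Dirichlet characters of $p$-power conductor. Writing $\Rh=E[[T]]$, we have $L_p(C_i,\chi)\in E(\chi)[[T]]$, and the minimal order of vanishing is the same for the two sets. This gives the second formula. \qed

\begin{remark}
The ideal $\mathfrak M$ does not change when either period is multiplied by a unit. So if the periods glue after such a rescaling, $I$ is the colength of $\mathfrak M$, and it can be computed without knowing the units. Proposition \ref{ideal proposition} also applies to the normalizations of two singular branches, on which periods always exist.
\end{remark}

For Hida families we obtain an integral statement. Let $\gothm$ be a maximal ideal of $\T^{\ord}$, and let $\Omega:H^{\ord}\to\T^{\ord}_\gothm$ be a period. In the setting of \cite{KM}, such a period is given by the freeness of each sign eigenspace of $H^{\ord}_\gothm$ \cite{EWP}. Write $L_p(B)=\Omega(\mathbf L(B))$.

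\begin{corollary}\label{Hida crossing}
The values $L_p(B)$ span $\T^{\ord}_\gothm$ over $\Lambda$. For any two closed subschemes $C_1$ and $C_2$ of $\Spec\T^{\ord}_\gothm$, the scheme $C_1\cap C_2$ is cut out in $C_1\times_\Lambda C_2$ by the equations $L_p(B)|_{C_1}=L_p(B)|_{C_2}$, where $B$ runs over the discs in $\Z_p^\times$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{Hida theorem} with Proposition \ref{ideal proposition}.
\end{proof}

Extending scalars and completing at a point of characteristic zero where both components are \'etale, we recover \cite[Theorem 1.2]{KM} for the $L$-functions defined there. Only characters of $p$-power conductor are used, and there is no condition on the weight.

\section{Some examples}

We give two examples that explain the form of our statements.

\subsection{Large slope in classical weight}

The theorem of \cite{KM} is stated for the values at Dirichlet characters, with the cyclotomic variable fixed. In that literal form it cannot be based on these values at every point. Let $\kappa(z)=z^k$ with $k\in\Z_{\geq0}$, and let $x$ be a point of weight $\kappa$ and slope greater than $k+1$.

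Restriction to polynomials of degree at most $k$ is a Hecke equivariant map from $\Symb_\Gamma(\cD)$ to the classical symbols of weight $k+2$. All slopes there are at most $k+1$. So $\Psi(D)(1)=0$ for all $\Psi\in(M/\gothn M)_x$ and all $D$. By Lemma \ref{zoom lemma}, $L_\Psi$ kills every locally constant function. Thus $L_p(C,\chi)$ vanishes at $x$ for every component $C$, every period, and every $\chi$ of $p$-power conductor. At such a point these values do not span $H_x$, and one has to move the cyclotomic variable, as in Theorem \ref{spanning theorem}(a).

\subsection{Critical Eisenstein points}

A boundary symbol in $M/\gothn M$ that is not a Dirac symbol gives a nonzero element of $S/\gothn S$ killed by every $L(f)$. This is why one sign is removed in Definition \ref{def Hx}. It agrees with the computation of Bella\"iche and Dasgupta \cite{BD}, who found that the $p$-adic $L$-function of a critical Eisenstein series vanishes on the characters of one parity. Ordinary Eisenstein points, and Eisenstein points of characteristic $p$, need no such correction.

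\section{Ramification over the weight space}

We finish with the proof of Theorem \ref{ramification theorem}.

\begin{proof}
The period $H_x\to A$ is surjective. So Theorem \ref{spanning theorem} shows that the functions $L_p(C,f)$ with $f\in\cF$ span $A$ over $\Rh$. Their differentials therefore generate $\Omega^1_{A/\Rh}$.

Now suppose that $x$ has characteristic zero and that $A$ is regular. Then $\Rh=E[[T]]$ and $A=E'[[Y]]$ for a finite extension $E'$ of $E$, and $T$ is a unit times $Y^e$. So $dT/dY$ vanishes to order exactly $e-1$. For $a\in A$ the function $da/dT=(da/dY)/(dT/dY)$ has a pole of order at most $e-1$, with equality when $a=Y$. This settles the case $e=1$, where there are no poles.

For $e>1$, write $Y$ as a finite sum $\sum_f c_fL_p(C,f)$ with $c_f\in E[[T]]$. Then
\[ \frac{dY}{dT}=\sum_f\frac{dc_f}{dT}\,L_p(C,f)+\sum_f c_f\,\frac{d}{dT}L_p(C,f). \]
The first sum has no pole. Hence some $\frac{d}{dT}L_p(C,f)$ has a pole of order $e-1$.
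\end{proof}

As in Theorem \ref{crossing theorem}, the maximum may be taken over the Dirichlet characters of $p$-power conductor when $k\notin\Z_{\geq0}$ or the slope is less than $1$.

\begin{thebibliography}{99}

\bibitem{Am} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France 92 (1964).

\bibitem{AIP} F. Andreatta, A. Iovita and V. Pilloni, \emph{Le halo spectral}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem{Be} J. Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. 189 (2012).

\bibitem{BD} J. Bella\"iche and S. Dasgupta, \emph{The $p$-adic $L$-functions of evil Eisenstein series}, Compos. Math. 151 (2015).

\bibitem{BR} L. Berger and S. Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, Ann. H. Lebesgue 5 (2022).

\bibitem{Da} H. Darmon, \emph{Integration on $\mathcal H_p\times\mathcal H$ and arithmetic applications}, Ann. of Math. 154 (2001).

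\bibitem{EWP} M. Emerton, R. Pollack and T. Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. 163 (2006).

\bibitem{GZ} H. Geng and S. Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.

\bibitem{HY} W. He and X. Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

\bibitem{Hi} H. Hida, \emph{Galois representations into $GL_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. 85 (1986).

\bibitem{JN} C. Johansson and J. Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory 13 (2019).

\bibitem{KS} M. Kim and H.-S. Sun, \emph{Modular symbols and modular $L$-values with cyclotomic twists}, preprint.

\bibitem{KM} J. Kramer-Miller, \emph{$p$-adic $L$-functions on Hida families}, arXiv:1507.01814. Published as \emph{$p$-adic $L$-functions and the geometry of Hida families}, Ann. Inst. Fourier 72 (2022), 727--770. Theorem numbers refer to the arXiv version.

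\bibitem{LR} W. Luo and D. Ramakrishnan, \emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. 130 (1997).

\bibitem{PS} R. Pollack and G. Stevens, \emph{Overconvergent modular symbols and $p$-adic $L$-functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem{Ro} D. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).

\bibitem{Si} W. Sinnott, \emph{On the $\mu$-invariant of the $\Gamma$-transform of a rational function}, Invent. Math. 75 (1984).

\bibitem{St} G. Stevens, \emph{The cuspidal group and special values of $L$-functions}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem{Va} V. Vatsal, \emph{Canonical periods and congruence formulae}, Duke Math. J. 98 (1999).

\end{thebibliography}

\end{document}
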